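\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\def\e{{\rm e}}
\def\i{{\rm i}}
\def\d{{\rm d}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\K{{\mathscr K}}
\def\G{{\mathscr G}}
\def\Y{{\mathscr Y}}
\DeclareMathOperator\Real{Re}
\DeclareMathOperator\Imag{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title[The range of the energy technique]{The exact range of the energy technique for the three- to six-step BDF methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
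\keywords{BDF methods, multipliers, time-dependent operators, sharp stability condition, energy technique}
\subjclass[2020]{Primary 65M12; Secondary 65L06, 65L20.}

\begin{abstract}
We consider parabolic equations with possibly nonselfadjoint or nonlinear operators that have no regularity in time. We assume only that the ratio of the boundedness and coercivity constants is at most $\lambda$, and that the squared energy norm grows by at most a factor $\rho$ per time step. For the three- to six-step BDF methods we determine exactly the pairs $(\lambda,\rho)$ for which the standard stability estimate holds. For the six-step method, $\lambda$ may approach the limit set by the angle of $A(\vartheta)$-stability, and for selfadjoint operators the critical growth factor is $1.880\dots$. The proof uses rational multipliers of degree one. We also show that, for every strongly stable one-leg method and every $\rho>1$, the existence of a multiplier is necessary and sufficient for uniform boundedness of the approximations.
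\end{abstract}

\maketitle

\section{Introduction}\label{Se:intro}
Let $T>0$, let $V\subset H\subset V'$ be a Gelfand triple of real Hilbert spaces, and consider the initial value problem
\begin{equation}\label{ivp}
u'(t)+A(t,u(t))=f(t),\quad 0<t<T,\qquad u(0)=u^0,
\end{equation}
with operators $A(t,\cdot):V\to V'$. We write $(\cdot,\cdot)$ for the inner product of $H$ and for the duality pairing, and $|\cdot|$ for the norm of $H$. Complex spaces are covered by taking real parts.

With the coefficients numbered backwards in time, the $q$-step backward difference formula (BDF) is described by
\begin{equation}\label{BDF}
\alpha(\zeta)=\sum_{j=1}^q\frac1j(1-\zeta)^j=\sum_{j=0}^q\alpha_j\zeta^j,\qquad \beta(\zeta)=1 .
\end{equation}
Its angle of $A(\vartheta)$-stability is about $86.03^\circ$, $73.35^\circ$, $51.84^\circ$, $17.84^\circ$ for $q=3,4,5,6$; we denote it by $\vartheta_q$, see \cite{HW,AK2}. More generally, by a \emph{method} we mean a pair of real polynomials $(\alpha,\beta)$ of degree at most $q$ such that $\alpha(1)=0$, $-\alpha'(1)=\beta(1)=1$, and $\alpha$ has no other zero in $|\zeta|\le1$. These are the consistent, strongly stable one-leg methods.

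For a power series $g=\sum_j g_j\zeta^j$ and a sequence $(w^n)_{n\ge0}$, put $(g*w)^n:=\sum_{j=0}^ng_jw^{n-j}$. Let $\tau:=T/N$ and $t^n:=n\tau$. Given $u^0,\dots,u^{q-1}\in H$ and $f^n\in V'$, the approximations $u^n\in H$ satisfy
\begin{equation}\label{scheme}
(\alpha*u)^n+\tau A_n(y^n)=\tau f^n,\qquad y^n:=(\beta*u)^n\in V,\qquad n=q,\dots,N.
\end{equation}
For the BDF methods, $y^n=u^n$ and $A_n=A(t^n,\cdot)$. Our estimates apply to every solution of \eqref{scheme}.

At each time level we are given an inner product $\langle\cdot,\cdot\rangle_n$ on $V$ that induces its topology, with norm $\|\cdot\|_n$ and dual norm $\|\cdot\|_{\star,n}$. We assume that, for some $\lambda\ge1$ and $\rho\ge1$ and all $v\in V$,
\begin{gather}
(A_n(v),v)\ge\|v\|_n^2,\qquad \|A_n(v)\|_{\star,n}\le\lambda\|v\|_n,\qquad n=q,\dots,N,\label{H1}\tag{H1}\\
\|v\|_n^2\le\rho\,\|v\|_{n-1}^2,\qquad n=q+1,\dots,N.\label{H2}\tag{H2}
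\end{gather}
If $A_n$ is linear, bounded and coercive, one takes $\|v\|_n^2=(A_nv,v)$. Then \eqref{H1} holds with $\lambda=1/\cos\vartheta$, where $\vartheta$ is the half-angle of a sector containing the numerical range; $\lambda=1$ is the selfadjoint case. Condition \eqref{H2} is one-sided. It does not make the norms uniformly equivalent, and it does not restrict the variation of the antisymmetric part of $A_n$.

The energy technique for methods that are not A-stable goes back to the multipliers of Nevanlinna and Odeh \cite{NO}, which build on Dahlquist's equivalence of A- and G-stability \cite{D}; for parabolic equations see \cite{LMV,AL}. The optimal Nevanlinna--Odeh multipliers of \cite{AK1} require $\lambda<1/\eta_q$, with the values in Table \ref{Ta}. Akrivis, Chen, Yu, and Zhou \cite{ACYZ} showed that the six-step method has no multiplier of this kind. Using a weaker positivity condition, they proved its stability for selfadjoint operators, either constant or of bounded variation in time. Polynomial multipliers of their type have since been used for the Stokes problem, for a seven-step scheme, for elliptic--parabolic systems, and for gradient flows \cite{CKM,ACY1,ACY2,QWWX}. Fourier techniques cover the full range $\lambda<\lambda_q:=1/\cos\vartheta_q$ for linear operators that are sufficiently regular in time, and allow for nonlinear perturbations; see \cite{S,A}. Thus the role of $\lambda_q$ is known. To our knowledge, the admissible variation per time step has not been determined before for any BDF method with $q\ge3$.

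Here we find an explicit function $\rho_q(\lambda)$, see \eqref{rhoq}, such that the $q$-step BDF method satisfies
\begin{equation}\label{stab}
|u^n|^2+\tau\sum_{\ell=q}^n\|y^\ell\|_\ell^2\le C\sum_{j=0}^{q-1}|u^j|^2+C\tau\sum_{\ell=q}^n\|f^\ell\|_{\star,\ell}^2,\qquad n=q,\dots,N,
\end{equation}
with $C=C(q,\lambda,\rho)$, for all operators satisfying \eqref{H1} and \eqref{H2}, \emph{if and only if} $\rho<\rho_q(\lambda)$. We have $\rho_q(\lambda)>1$ precisely when $\lambda<\lambda_q$. The stability theorem of \cite{ACYZ} is contained in the case $q=6$, $\lambda=\rho=1$; notice also that no $V$-norms of the starting values appear in \eqref{stab}. For general methods, we prove that our multiplier condition is necessary as well as sufficient.

\begin{table}[ht]
\caption{The bound $1/\eta_q$ of \cite{AK1}, the sharp bound $\lambda_q$, and the critical growth factor for selfadjoint operators (rounded values).}\label{Ta}
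\begin{tabular}{|c|c|c|c|c|}
\hline
$q$&3&4&5&6\\ \hline
$1/\eta_q$&13&3.47&1.24&none\\ \hline
$\lambda_q$&14.45&3.49&1.62&1.05\\ \hline
$\rho_q(1)$&514.0&44.68&8.358&1.880\\ \hline
\end{tabular}
\end{table}

Some of the ideas have a history. Multipliers that are not polynomials are already admitted in \cite{NO}. In control theory, scalar time-varying gains are treated with multipliers that remain positive after an exponential shift \cite{FZ,NT}, and our use of a disk of radius $\sqrt\rho$ is the discrete counterpart of this device. Separation arguments for the necessity of multiplier conditions occur, for other classes of operators, in \cite{MT,SSCK}.

The paper is arranged as follows. Section \ref{Se:mult} defines the multipliers and constructs them for the BDF methods. Section \ref{Se:stab} contains the stability results, in particular the main result, Theorem \ref{Th:main}. Section \ref{Se:sharp} shows that the conditions are necessary.

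\section{Multipliers for the BDF methods}\label{Se:mult}
Let $\K$ be the unit circle. For $0\le\varepsilon<1$, put
\[D_\varepsilon:=\Big\{z\in\C:\ \Real z\ge\frac\varepsilon2\big(1+|z|^2\big)\Big\}.\]
Unless otherwise stated, $\varepsilon:=(1-\lambda^{-2})^{1/2}$. For $\lambda=1$, $D_\varepsilon$ is the closed right half-plane. For $\lambda>1$, it is the closed disk with center $1/\varepsilon$ and radius $1/(\varepsilon\lambda)$.

\begin{definition}[Multipliers]\label{De:mult}
A \emph{$(\lambda,\rho)$-multiplier} for the method $(\alpha,\beta)$ is a power series $\mu$ with real coefficients, with radius of convergence at least $\sqrt\rho$ and larger than $1$, such that $\mu(1)>0$ and
\begin{gather}
\Real\big[\alpha(\zeta)\overline{\beta(\zeta)\mu(\zeta)}\big]\ge0\quad\text{for }\zeta\in\K,\label{A}\tag{A}\\
\mu(\zeta)\in D_\varepsilon\quad\text{for }|\zeta|<\sqrt\rho.\label{P}\tag{P}
\end{gather}
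\end{definition}

For $\lambda=\rho=1$, \eqref{P} is the nonstrict form of the positivity condition in \cite{ACYZ}. If $\mu=1-\sum_{j\ge1}\mu_j\zeta^j$ with $\sum_j|\mu_j|\le1/\lambda<1$, as in the Nevanlinna--Odeh technique, then $\mu/\varepsilon$ satisfies \eqref{P} with $\rho=1$.

\subsection{On the root locus curves}
For the rest of this section, $\alpha$ is the BDF polynomial \eqref{BDF} and $3\le q\le6$. With $x=\cos\varphi$, we have
\[\alpha(\e^{-\i\varphi})=R_q(x)+\i\, I_q(x)\sin\varphi,\]
where
\begin{align*}
3R_3&=(1-x)^2(1-4x),&3I_3&=8-9x+4x^2,\\
3R_4&=-2(1-x)^3(1+3x),&3I_4&=8-15x+10x^2+6x^2(1-x),\\
15R_5&=2(1-x)^3(24x^2-3x-11),&15I_5&=28-75x+62x^2+6x^2(1-x)(17-8x),
\end{align*}
and
\begin{align*}
15R_6&=2(1-x)^4(40x^2+16x-11),\\
15I_6&=8-15x+8x^2+x^2(176-370x+208x^2)+80x^4(1-x).
\end{align*}
The five quadratic polynomials $8-9x+4x^2$, $8-15x+10x^2$, $28-75x+62x^2$, $8-15x+8x^2$, and $176-370x+208x^2$ have negative discriminants. Hence $I_q>0$ on $[-1,1]$. The set $J_q:=\{x\in[-1,1]:R_q(x)<0\}$ is an open interval, and on it we define the positive function
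\begin{equation}\label{h}
h_q(x):=-\frac{(1-x^2)I_q(x)}{R_q(x)}.
\end{equation}
In this notation, the root locus characterization of the stability angle \cite{HW,AK2} is
\begin{equation}\label{angle}
\tan\vartheta_q=\min_{x\in J_q}\frac{h_q(x)}{\sqrt{1-x^2}}.
\end{equation}

\begin{lemma}[Convexity]\label{Le:convex}
The function $h_q$ is convex on $J_q$ and tends to $\infty$ at both endpoints.
\end{lemma}

\begin{proof}
Put $\xi:=1-x$. For $q=3,4$, the claim can be read off from
\[h_3=-x+\frac2\xi+\frac{10}{4x-1},\qquad h_4=-x+\frac7{16\xi}+\frac3{4\xi^2}+\frac{45}{16(1+3x)}.\]
For $q=5,6$, the interval $J_q$ corresponds to $\xi_-<\xi<\xi_+$, and
\begin{align*}
h_5&=-x-\frac{13}{2\xi}-\frac3{2\xi^2}+\frac{b_+}{\xi-\xi_-}+\frac{b_-}{\xi_+-\xi},\\
&\qquad\xi_\pm=\frac{45\pm\sqrt{1065}}{48},\quad b_\pm=\frac{111}{\sqrt{1065}}\pm3,\\
h_6&=-x-\frac{491}{450\xi}-\frac{59}{90\xi^2}-\frac1{3\xi^3}+\frac{b_+}{\xi-\xi_-}+\frac{b_-}{\xi_+-\xi},\\
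&\qquad\xi_\pm=\frac{24\pm3\sqrt{14}}{20},\quad b_\pm=\frac{178\sqrt{14}\pm399}{1350}.
\end{align*}
In both cases $b_\pm>0$. This gives the behavior at the endpoints, and allows us to discard the last term when we estimate $h_q''$ from below.

For $q=5$, we have $b_+>6.4$, $\xi_->1/4$, and $\xi<2$. Therefore,
\[\xi^3h_5''>12.8\Big(1+\frac3{4\xi}\Big)-13-\frac9\xi=\frac{0.6}\xi-0.2>0.\]
For $q=6$, we have $2b_+>1.57$, $\xi_->0.63$, and $z:=1/\xi\in(0.56,1/0.63)$. Therefore,
\[\xi^3h_6''>g(z):=1.57\,(1-0.63z)^{-3}-2.19-3.94z-4z^2.\]
The first three Taylor coefficients of $g$ are negative and all others are positive, so $g(z)/z^2$ is increasing. Since $g(0.56)>0.14$, we conclude that $h_6''>0$.
\end{proof}

With $\chi:=(\lambda^2-1)^{1/2}$, we now define
\begin{equation}\label{rhoq}
\begin{aligned}
\sigma_q(\lambda)&:=\min_{x\in J_q}\Big[\lambda h_q(x)-\chi\sqrt{h_q(x)^2+1-x^2}\,\Big],\\
\rho_q(\lambda)&:=\Big(\sigma_q(\lambda)+\sqrt{1+\sigma_q(\lambda)^2}\,\Big)^2.
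\end{aligned}
\end{equation}
The minimum is attained by Lemma \ref{Le:convex}, since $\lambda>\chi$. Given $x=\cos\varphi\in J_q$, $0<\varphi<\pi$, and a number $\sigma\ge0$, it is convenient to introduce $a,b\ge0$ and $p>0$ by
\begin{equation}\label{hyp}
\lambda=\cosh a,\qquad \sigma=\sin\varphi\,\sinh b,\qquad h_q(x)=\sin\varphi\,\sinh p.
\end{equation}
The bracket in \eqref{rhoq} then equals $\sin\varphi\,\sinh(p-a)$. By \eqref{angle}, $\rho_q(\lambda)$ is thus larger than, equal to, or smaller than $1$ according as $\lambda$ is smaller than, equal to, or larger than $\lambda_q$.

For example, $\sigma_6(1)=\min h_6$. The values of $h_6$ at $-0.08$, $-0.075$, $-0.07$ are $0.321282$, $0.321009$, $0.321055$, to six decimals. By convexity, $0.3207<\sigma_6(1)<0.3211$, whence $1.879<\rho_6(1)<1.881$.

\subsection{On the construction of multipliers}
\begin{proposition}[Multipliers of degree one]\label{Pr:mult}
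Let $1\le\lambda\le\lambda_q$. The $q$-step BDF method has a $(\lambda,\rho_q(\lambda))$-multiplier that is a rational function of degree one. For $\lambda=1$, it is
\begin{equation}\label{cayley}
\mu(\zeta)=\frac{1-r\zeta}{1+r\zeta},\qquad r=\rho_q(1)^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\sigma:=\sigma_q(\lambda)\ge0$, $c:=(1+\sigma^2)^{1/2}$, and $r:=\rho_q(\lambda)^{-1/2}$, so that $r=c-\sigma$ and $1/r=c+\sigma$. Consider the nonnegative concave function
\[k(x):=\lambda\sigma+\chi\sqrt{c^2-x^2},\qquad x\in[-1,1].\]
In the notation \eqref{hyp}, $k(x)=\sin\varphi\,\sinh(a+b)$, and the definition of $\sigma$ says that $b\le p-a$ on $J_q$, with equality at some $x^\star\in J_q$. Hence $k\le h_q$ on $J_q$, and $k(x^\star)=h_q(x^\star)$. The two graphs therefore have a common tangent at $x^\star$. With $\nu:=k'(x^\star)$ and $s:=(\nu^2+\chi^2)^{1/2}$, this tangent is
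\[\ell(x)=\lambda\sigma+cs+\nu x.\]
Since $k$ is concave and $h_q$ is convex,
\begin{equation}\label{line}
\ell\ge0\ \text{ on }[-1,1],\qquad \ell\le h_q\ \text{ on }J_q.
\end{equation}

We define
\[M(z):=\frac{\lambda+s-(1-\nu)z}{\lambda+s+(1+\nu)z},\qquad \mu(\zeta):=\kappa M(r\zeta),\]
with $\kappa>0$ to be chosen. We multiply the numerator of $M$ by the conjugate of its denominator and use $1-\nu^2=\lambda^2-s^2$. This shows that, for $z=\varrho\e^{-\i\varphi}$, $\varrho>0$, away from the pole, $M(z)$ is a positive multiple of
\begin{equation}\label{phase}
\frac\lambda2\Big(\frac1\varrho-\varrho\Big)+\frac s2\Big(\frac1\varrho+\varrho\Big)+\nu\cos\varphi+\i\sin\varphi.
\end{equation}

\emph{Property \eqref{P}.} If $\lambda=1$, then $\nu=s=0$ and $r<1$. With $\kappa=1$ we obtain \eqref{cayley}, for which \eqref{P} is clear. If $\lambda>1$, then $\lambda+s>1+|\nu|$, so $M$ has neither a zero nor a pole in $|z|\le1$. It maps this disk onto a disk with real center $m$. By the Cauchy--Schwarz inequality, $s+\nu\cos\varphi\ge\chi|\sin\varphi|$. Thus \eqref{phase} with $\varrho=1$ shows that the image disk lies in the sector $\Real z\ge\chi|\Imag z|$. Consequently $m>0$ and the radius is at most $m/\lambda$, and \eqref{P} holds with $\kappa=1/(\varepsilon m)$. In both cases, $\mu$ is holomorphic in a neighborhood of $|\zeta|\le1$, and $\mu(1)>0$.

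\emph{Property \eqref{A}.} By \eqref{phase} with $\varrho=r$, $\mu(\e^{-\i\varphi})$ is a positive multiple of $\ell(x)+\i\sin\varphi$. So \eqref{A} is equivalent to
\[\ell(x)R_q(x)+(1-x^2)I_q(x)\ge0,\qquad x\in[-1,1].\]
Outside $J_q$, both terms are nonnegative. On $J_q$, the left-hand side equals $|R_q|(h_q-\ell)$, which is nonnegative by \eqref{line}.
\end{proof}

\begin{remark}[Why \eqref{cayley} tolerates jumps]
Testing with \eqref{cayley} amounts to writing $u^n=w^n+rw^{n-1}$ and testing with $w^n-rw^{n-1}$. For selfadjoint $A_n$, the mixed terms cancel, and
\[\big(A_n(w^n+rw^{n-1}),w^n-rw^{n-1}\big)\ge\|w^n\|_n^2-r^2\rho\,\|w^{n-1}\|_{n-1}^2.\]
The sum over $n$ is coercive as long as $r^2\rho<1$.
\end{remark}

\section{Stability}\label{Se:stab}
In this section, $(\alpha,\beta)$ is an arbitrary method unless otherwise stated. We set $y^n:=0$ for $n<q$, and test \eqref{scheme} with $v^n:=(\mu*y)^n\in V$. For a positive semidefinite symmetric bilinear form $B$ and any $\varepsilon\in[0,1)$, let
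\[Q_B^\varepsilon(y,v):=B(y,v)-\frac\varepsilon2\big[B(y,y)+B(v,v)\big].\]
We write $Q_n^\varepsilon$ if $B=\langle\cdot,\cdot\rangle_n$. The first lemma extends the Grenander--Szeg\H o argument of \cite{ACYZ} to norms that vary in time.

\begin{lemma}[Positivity]\label{Le:pos}
Let $\varepsilon\in[0,1)$ be arbitrary, and let $\mu$ be holomorphic in $|\zeta|<\sqrt\rho$, with real coefficients and values in $D_\varepsilon$. If \eqref{H2} holds and $v=\mu*y$, then
\[\sum_{n=q}^mQ_n^\varepsilon(y^n,v^n)\ge0,\qquad m=q,\dots,N.\]
\end{lemma}

\begin{proof}
We first treat a fixed form $B$ and a function $g$ with real coefficients that is holomorphic in $|\zeta|<1$, with values in $D_\varepsilon$. We claim that, for all $w^0,\dots,w^k$,
\begin{equation}\label{toep}
\sum_{n=0}^kQ_B^\varepsilon\big(w^n,(g*w)^n\big)\ge0.
\end{equation}
By diagonalizing $B$ on the span of the $w^n$, we may assume that the $w^n$ are real numbers and $B(y,v)=yv$. By replacing $g$ by $g(\varrho\,\cdot)$ and letting $\varrho\uparrow1$, we may assume that $g$ is holomorphic on the closed disk. Put $w^n:=0$ for $n>k$. The terms with $n>k$ are then nonpositive, so the sum in \eqref{toep} is at least the sum over all $n\ge0$. By Parseval's identity, the latter is the mean over $\K$ of
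\[\Big[\Real g(\zeta)-\frac\varepsilon2\big(1+|g(\zeta)|^2\big)\Big]\Big|\sum_nw^n\zeta^n\Big|^2\ge0.\]

Now put $B_m:=\rho^{-m}\langle\cdot,\cdot\rangle_m$ and $B_k:=\rho^{-k}\langle\cdot,\cdot\rangle_k-\rho^{-k-1}\langle\cdot,\cdot\rangle_{k+1}$ for $q\le k<m$. These forms are positive semidefinite by \eqref{H2}, and $\langle\cdot,\cdot\rangle_n=\rho^n\sum_{k=n}^mB_k$. With $w^n:=\rho^{n/2}y^n$ and $g(\zeta):=\mu(\sqrt\rho\,\zeta)$, we have $(g*w)^n=\rho^{n/2}v^n$. Hence
\[\sum_{n=q}^mQ_n^\varepsilon(y^n,v^n)=\sum_{k=q}^m\sum_{n=q}^kQ_{B_k}^\varepsilon\big(w^n,(g*w)^n\big)\ge0.\qedhere\]
\end{proof}

\begin{lemma}[The elliptic term]\label{Le:ell}
If \eqref{H1} holds, then $(A_n(y),v)\ge\lambda^2Q_n^\varepsilon(y,v)$ for all $y,v\in V$.
\end{lemma}

\begin{proof}
If $\lambda=1$, the Riesz representative $z$ of $A_n(y)$ satisfies $\langle z,y\rangle_n\ge\|y\|_n^2$ and $\|z\|_n\le\|y\|_n$. So $z=y$, and we have equality. If $\lambda>1$, write $v=y/\varepsilon+z$. Then
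\[(A_n(y),v)\ge\frac1\varepsilon\|y\|_n^2-\lambda\|y\|_n\|z\|_n\ge\frac1{2\varepsilon}\|y\|_n^2-\frac{\varepsilon\lambda^2}2\|z\|_n^2=\lambda^2Q_n^\varepsilon(y,v).\qedhere\]
\end{proof}

The next lemma takes the place of G-stability. Let
\[U_m:=\max_{0\le j\le m}|u^j|,\qquad E_m:=\sum_{n=q}^m\big((\alpha*u)^n,v^n\big).\]

\begin{lemma}[The discrete time derivative]\label{Le:der}
Let $\mu$ be a multiplier and $v=\mu*y$. If $F\ge0$ and $E_k\le F$ for $k=q,\dots,m$, then
\[U_m^2\le C(U_{q-1}^2+F)\quad\text{and}\quad -E_m\le C(U_{q-1}^2+F),\]
where $C$ depends only on $\alpha,\beta,\mu$.
\end{lemma}

\begin{proof}
Put $\kappa:=\mu(1)/2>0$. The function
\[g(\zeta):=\frac{\beta(\zeta)\mu(\zeta)}{\alpha(\zeta)}-\kappa\frac{1+\zeta}{1-\zeta}\]
has a removable singularity at $1$, so it is holomorphic on the closed unit disk. By \eqref{A}, $\Real g\ge0$ on $\K$, and hence in the disk. Let $p:=\alpha*u$, $P^n:=p^0+\dots+p^n$, and $P^{-1}:=0$. Then
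\[(\mu*\beta*u)^n=(g*p)^n+\kappa(P^n+P^{n-1}).\]
Since $p^n=P^n-P^{n-1}$, \eqref{toep} with $\varepsilon=0$ yields
\[\sum_{n=0}^k\big(p^n,(\mu*\beta*u)^n\big)\ge\kappa|P^k|^2.\]
The sequence $\beta*u-y$ vanishes for $n\ge q$, and the coefficients of $\mu$ are absolutely summable. Thus $\sum_n|(\mu*\beta*u)^n-v^n|\le CU_{q-1}$. As $v^n=0$ for $n<q$, we obtain
\begin{equation}\label{Ek}
E_k\ge\kappa|P^k|^2-CU_{q-1}U_m,\qquad k=q,\dots,m.
\end{equation}
Finally, $u=\frac{1-\zeta}{\alpha}*P$, and $(1-\zeta)/\alpha(\zeta)$ has absolutely summable coefficients. Hence $U_m\le C\max_{k\le m}|P^k|$. Since $|P^k|\le CU_{q-1}$ for $k<q$, \eqref{Ek} gives $U_m^2\le C(F+U_{q-1}U_m+U_{q-1}^2)$. This implies the first estimate, and the second follows from \eqref{Ek} with $k=m$.
\end{proof}

\begin{theorem}[Stability via multipliers]\label{Th:suff}
Suppose that the method has a $(\lambda,\rho_0)$-multiplier $\mu$, and let \eqref{H1} and \eqref{H2} hold.
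\begin{enumerate}
\item[(i)] If $\rho<\rho_0$, then \eqref{stab} holds.
\item[(ii)] If $\rho\le\rho_0$ and all $f^n$ vanish, then $U_N\le CU_{q-1}$.
\end{enumerate}
The constants depend only on $\alpha,\beta,\mu,\lambda$, and $\rho$.
\end{theorem}

\begin{proof}
Testing \eqref{scheme} with $v^n$, summing, and using Lemma \ref{Le:ell}, we get
\begin{equation}\label{energy}
E_k+\tau\lambda^2\sum_{n=q}^kQ_n^\varepsilon(y^n,v^n)\le\tau\sum_{n=q}^k(f^n,v^n).
\end{equation}
In case (ii), Lemma \ref{Le:pos} gives $E_k\le0$, and Lemma \ref{Le:der} with $F=0$ completes the proof.

In case (i), we may assume that $\mu$ maps $|\zeta|<\sqrt{\rho_0}$ into the interior of $D_\varepsilon$. Indeed, this holds if $\mu$ is not constant, and a constant multiplier may be replaced by $1$. By compactness, $\mu$ maps $|\zeta|\le\sqrt\rho$ into $D_{\varepsilon'}$ for some $\varepsilon'\in(\varepsilon,1)$. With $\eta:=\lambda^2(\varepsilon'-\varepsilon)/2$, we have
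\[\lambda^2Q_n^\varepsilon(y^n,v^n)=\lambda^2Q_n^{\varepsilon'}(y^n,v^n)+\eta\big(\|y^n\|_n^2+\|v^n\|_n^2\big).\]
We insert this into \eqref{energy}, apply Lemma \ref{Le:pos} with $\varepsilon'$, and use $(f^n,v^n)\le\eta\|v^n\|_n^2+\|f^n\|_{\star,n}^2/(4\eta)$. For $q\le k\le m$, the result is
\[E_k+\eta\tau\sum_{n=q}^k\|y^n\|_n^2\le F:=\frac\tau{4\eta}\sum_{n=q}^m\|f^n\|_{\star,n}^2.\]
Lemma \ref{Le:der} bounds $U_m^2$ and $-E_m$, and \eqref{stab} follows.
\end{proof}

\begin{theorem}[Sharp stability of the BDF methods]\label{Th:main}
Consider the $q$-step BDF method, $3\le q\le6$, and let $\lambda,\rho\ge1$.
\begin{enumerate}
\item[(i)] If $\rho<\rho_q(\lambda)$, then \eqref{H1} and \eqref{H2} imply \eqref{stab}, with $C$ depending only on $q,\lambda,\rho$.
\item[(ii)] If $\rho=\rho_q(\lambda)$, then \eqref{H1} and \eqref{H2} imply $U_N\le C(q,\lambda)U_{q-1}$ when all $f^n$ vanish, but \eqref{stab} does not hold with a uniform constant.
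\item[(iii)] If $\rho>\rho_q(\lambda)$, there are linear operators on $\R^2$ satisfying \eqref{H1} and \eqref{H2} for which the homogeneous scheme has an exponentially growing solution.
\end{enumerate}
\end{theorem}

\begin{proof}
In (i) and (ii) we have $\rho_q(\lambda)\ge1$, that is, $\lambda\le\lambda_q$. So the estimates follow from Proposition \ref{Pr:mult} and Theorem \ref{Th:suff}. The negative statements are proved in Proposition \ref{Pr:ex} below.
\end{proof}

\subsection{Time-dependent operators}
Let us compare Theorem \ref{Th:main} with the result of \cite{ACYZ} for time-dependent selfadjoint operators. There it is assumed that $|A(t)^{1/2}v|\le c\,|A(\tilde t)^{1/2}v|$ for all $t,\tilde t$, and that $A$ has bounded variation. For $q=6$ and $c\le1.37$, the second assumption can now be dropped altogether, since $1.37^2<\rho_6(1)$. If $(A(t)v,v)$ is nonincreasing in $t$ for every $v$, neither assumption is needed. Finitely many jumps of arbitrary size are also harmless.

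\begin{corollary}[Operators with jumps]\label{Co}
Let $3\le q\le6$, and let $A(t):V\to V'$, $0\le t\le T$, be bounded, uniformly coercive linear operators with numerical ranges in a sector $|\arg z|\le\vartheta<\vartheta_q$. Suppose that the symmetric part of $A(t)$ has one-sided limits in the operator norm at every $t$. Then the $q$-step BDF method satisfies \eqref{stab}, with $C$ independent of $\tau$.
\end{corollary}

\begin{proof}
Let $\lambda=1/\cos\vartheta$ and fix $\rho\in(1,\rho_q(\lambda))$. The symmetric part is a uniform limit of step functions. By uniform coercivity, there are therefore $K$ points such that $(A(t)v,v)\le\rho\,(A(\tilde t)v,v)$ whenever $[\tilde t,t]$ contains none of them. So \eqref{H2} fails for at most $2K$ indices, whatever the value of $\tau$. We restart the method at each of these indices and apply Theorem \ref{Th:main} at most $2K+1$ times. This is possible because the starting values enter \eqref{stab} only through their norms in $H$.
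\end{proof}

\begin{remark}[Error estimates]
Suppose that $A(t^n,\cdot)$ is strongly monotone with constant $1$ and Lipschitz continuous with constant $\lambda$, with respect to $\|\cdot\|_n$. Then $A_n(v):=A(t^n,u(t^n)+v)-A(t^n,u(t^n))$ satisfies \eqref{H1}. Hence, if \eqref{H2} holds with $\rho<\rho_q(\lambda)$, \eqref{stab} bounds the error $u^n-u(t^n)$ by the starting errors and the consistency error.
\end{remark}

\section{Necessity of the conditions}\label{Se:sharp}

\subsection{A two-dimensional example}
\begin{proposition}[Rotating operators]\label{Pr:ex}
Let $3\le q\le6$, $\lambda,\rho\ge1$, and $\rho\ge\rho_q(\lambda)$. There are linear operators $A_n$, $n\ge q$, on $H=V=\R^2$ satisfying \eqref{H1} and \eqref{H2} with $\|v\|_n^2=(A_nv,v)$, and a solution of the homogeneous $q$-step BDF scheme with
\[|u^n|=\Lambda^n,\qquad \tau\|u^n\|_n^2=\gamma\Lambda^{2n}.\]
Here $\gamma>0$ and $\Lambda\ge1$ are independent of $\tau$, and $\Lambda>1$ if $\rho>\rho_q(\lambda)$.
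\end{proposition}

\begin{proof}
Let $x=\cos\varphi$, $0<\varphi<\pi$, be a minimizer in \eqref{rhoq}, and let $\sigma:=(\rho^{1/2}-\rho^{-1/2})/2\ge\sigma_q(\lambda)$. In the notation \eqref{hyp}, this inequality means $p\le a+b$, and it is strict if $\rho>\rho_q(\lambda)$. For $\Lambda=1$, \eqref{h} shows that
\begin{equation}\label{psi}
-\alpha(\e^{-\i\varphi}/\Lambda)\ \text{ is a positive multiple of }\ \e^{-\i\psi},\qquad \tan\psi=\sinh p,\quad 0<\psi<\frac\pi2.
\end{equation}
If $p<a+b$, we choose $\Lambda>1$ close to $1$ and redefine $\psi$ and $p$ by \eqref{psi}; we still have $0<p<a+b$. In either case we can write $p=a_1+b_1$ with $0\le a_1\le a$ and $0\le b_1\le b$.

We identify $\R^2$ with $\C$ and define the real-linear map
\[Bv:=(\cosh b_1-\i\sinh a_1)\,v-\i\,\e^{-\i\psi}\sinh b_1\;\bar v.\]
Since $\sin\psi=\tanh p$ and $\cos\psi=1/\cosh p$, we have
\[\Imag(\e^{\i\psi}B1)=\frac{\sinh(p-b_1)-\sinh a_1}{\cosh p}=0,\qquad \Real(\e^{\i\psi}B1)>0.\]
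Thus $\kappa B1=-\alpha(\e^{-\i\varphi}/\Lambda)$ for some $\kappa>0$. Put
\[B_nv:=\e^{\i n\varphi}B(\e^{-\i n\varphi}v),\qquad A_n:=\frac\kappa\tau B_n,\qquad u^n:=\Lambda^n\e^{\i n\varphi}.\]
Then $(\alpha*u)^n+\tau A_nu^n=0$ for $n\ge q$, and $\gamma=\kappa\Real B1>0$.

It remains to check the hypotheses. The symmetric part $S_n$ of $B_n$ has the eigenvalues $\e^{\pm b_1}$, so $\det S_n=1$. The antisymmetric part is $-\sinh a_1\,\mathcal J$, where $\mathcal J$ is the rotation by $\pi/2$. Since $S_n^{-1/2}\mathcal JS_n^{-1/2}=\mathcal J$, the norm of $S_n^{-1/2}B_nS_n^{-1/2}$ is $\cosh a_1\le\lambda$. This is \eqref{H1}. The matrix $S_{n-1}^{-1}S_n$ has positive eigenvalues, determinant $1$, and trace
\[2\cosh^2b_1-2\sinh^2b_1\cos2\varphi=2+4\sinh^2b_1\sin^2\varphi\le2+4\sigma^2=\rho+\rho^{-1}.\]
So its eigenvalues lie in $[1/\rho,\rho]$, which gives \eqref{H2}.
\end{proof}

In this example the norms are uniformly equivalent, \eqref{H2} holds in both directions of time, and $A_n$ is symmetric if $\lambda=1$. Thus none of these additional assumptions improves the threshold. The example is also realized by a uniformly parabolic system: take $V=H_0^1(0,\pi)^2$, the operators $-B_n\partial_x^2$, the step size $\tau=\kappa/j^2$, and the solution $u^n\sin(jx)$, for a positive integer $j$.

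\subsection{Necessity of multipliers}
We finally return to arbitrary methods. The following result is an analogue of Dahlquist's equivalence for the class \eqref{H1}--\eqref{H2}. Notice that $D_\varepsilon$ shrinks to $\{1\}$ as $\lambda\to\infty$, so that in the limit \eqref{A} becomes the condition for A-stability.

\begin{theorem}[Equivalence]\label{Th:equiv}
Let $\lambda\ge1$ and $\rho>1$. For any method $(\alpha,\beta)$, the following are equivalent.
\begin{enumerate}
\item[(a)] The method has a $(\lambda,\rho)$-multiplier.
\item[(b)] There is a constant $C$ such that $U_N\le CU_{q-1}$ for all solutions of the homogeneous scheme \eqref{scheme}, for all $N$ and all spaces and operators satisfying \eqref{H1} and \eqref{H2}.
\end{enumerate}
If {\rm(a)} fails, there is $\Lambda>1$ with the following property. For every $N$ there are linear operators on a finite-dimensional space, satisfying \eqref{H1} and \eqref{H2}, for which the homogeneous scheme has a solution with $|u^n|=\Lambda^n$, $n=0,\dots,N$.
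\end{theorem}

\begin{proof}
By Theorem \ref{Th:suff}, (a) implies (b). We assume that (a) fails and construct the growing solutions. By scaling, we may take $\tau=1$.

\emph{Separation.} Let $\G$ be the set of holomorphic functions from $|\zeta|<1$ to $D_\varepsilon$ with real coefficients, normalized by $g(0)=1$ if $\lambda=1$. This set is convex, and it is compact with respect to locally uniform convergence. For $g\in\G$, the function $\mu(\zeta)=g(\zeta/\sqrt\rho)$ meets all requirements of Definition \ref{De:mult} except possibly \eqref{A}. So the functions $\Real[\alpha\overline{\beta\mu}]$ form a compact convex subset of $C(\K;\R)$ that is disjoint from the closed cone of nonnegative functions. By the Hahn--Banach theorem, there is a probability measure $m$ on $\K$ for which their integrals have a negative upper bound. This property survives small perturbations, uniformly in $g\in\G$. We may therefore assume that $m$ has full support, and choose $\Lambda>1$, $r\in(\rho^{-1/2},1)$, and $\eta>0$ such that
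\begin{equation}\label{sep}
-\int_\K\Real\big[\alpha(\zeta/\Lambda)\overline{\beta(\zeta/\Lambda)g(r\zeta)}\big]\,\d m\ge\eta\qquad\forall g\in\G.
\end{equation}

\emph{The solution.} We regard $L^2(m)$ as a real Hilbert space, with $(v,w)=\Real\int v\bar w\,\d m$. Let $H=V$ be the real span of $1,\zeta^{-1},\dots,\zeta^{-N}$, and put
\[u^n:=\Lambda^n\zeta^{-n},\qquad Y^n:=\beta(\zeta/\Lambda)\zeta^{-n},\qquad F^n:=-\alpha(\zeta/\Lambda)\zeta^{-n}.\]
Then $|u^n|=\Lambda^n$. For $q\le n\le N$, we have $(\beta*u)^n=\Lambda^nY^n$ and $(\alpha*u)^n=-\Lambda^nF^n$. So it suffices to find linear operators with $A_nY^n=F^n$ that satisfy \eqref{H1} and \eqref{H2}. The $Y^n$ are linearly independent, since $m$ has full support. The numbers $d_k:=r^k(F^n,Y^{n-k})$, $k\ge0$, computed in $L^2(m)$, do not depend on $n$ and decay geometrically. In terms of them, \eqref{sep} reads
\[L(g):=\sum_{k\ge0}g_kd_k\ge\eta\qquad\forall g\in\G.\]

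\emph{An auxiliary measure.} We claim that there is a positive measure $\omega$ on $\K$, with full support and total mass $d_0$, such that
\begin{equation}\label{omega}
|L(p)|^2\le\lambda^2d_0\int_\K|p|^2\,\d\omega\qquad\text{for all real polynomials }p.
\end{equation}
If $\lambda=1$, the functions $1+2\sum_{k\ge1}\cos(k\theta)\zeta^k$ belong to $\G$. Hence $w(\theta):=d_0+2\sum_{k\ge1}d_k\cos k\theta\ge\eta$. With $\d\omega=w\,\d\theta/(2\pi)$ we have $L(p)=\int p\,\d\omega$, and \eqref{omega} follows from the Cauchy--Schwarz inequality.

If $\lambda>1$, then $(1\pm p/\lambda)/\varepsilon\in\G$ for every real polynomial $p$ with $|p|\le1$ on $\K$. Hence $|L(p)|\le\lambda(d_0-\varepsilon\eta)$ for such $p$. By the Hahn--Banach and Riesz theorems, $L(p)=\Real\int p\,\d\omega_1$ for a complex measure $\omega_1$ of total variation less than $\lambda d_0$. Let $\omega$ be the sum of $|\omega_1|/\lambda$ and the positive multiple of arc length that makes the total mass $d_0$. Then $|L(p)|\le\lambda\int|p|\,\d\omega$, and \eqref{omega} follows again.

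\emph{Inner products on the past.} Each $w\in\Y_n:=\operatorname{span}(Y^q,\dots,Y^n)$ can be written uniquely as $w=\sum_{k=0}^{n-q}p_kr^kY^{n-k}$. With $p=\sum_kp_k\zeta^k$, we define an inner product on $\Y_n$ by $b_n(w,w):=\int|p|^2\,\d\omega$. As an element of $\Y_{n+1}$, $w$ corresponds to the polynomial $\zeta p/r$. Thus
\begin{equation}\label{shift}
b_{n+1}=r^{-2}b_n\quad\text{on }\Y_n,\qquad r^{-2}<\rho.
\end{equation}
Let $z^n\in\Y_n$ be defined by $b_n(z^n,w)=(F^n,w)$ for all $w\in\Y_n$. Since $(F^n,w)=L(p)$, \eqref{omega} gives
\begin{equation}\label{zn}
b_n(z^n,Y^n)=b_n(Y^n,Y^n)=d_0>0,\qquad b_n(z^n,z^n)\le\lambda^2d_0.
\end{equation}

\emph{Extension to $H$.} For $n=N,N-1,\dots,q$, we extend $b_n$ to an inner product $\langle\cdot,\cdot\rangle_n$ on $H$ such that \eqref{H2} holds and
\begin{equation}\label{riesz}
\langle z^n,w\rangle_n=(F^n,w)\qquad\forall w\in H.
\end{equation}
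We start from $\langle\cdot,\cdot\rangle_{N+1}:=0$. Given $\langle\cdot,\cdot\rangle_{n+1}$, the form $b:=b_n-\rho^{-1}\langle\cdot,\cdot\rangle_{n+1}$ is positive definite on $\Y_n$, by \eqref{shift}. The functional $l(w):=(F^n,w)-\rho^{-1}\langle z^n,w\rangle_{n+1}$ on $H$ coincides with $b(z^n,\cdot)$ on $\Y_n$, and $z^n\ne0$. So $l$ does not vanish on $\Y_n$, and $\Y_n$ has a complement in $H$ contained in the kernel of $l$. We extend $b$ to an inner product on $H$ for which this complement is orthogonal to $\Y_n$. Then $b(z^n,\cdot)=l$ on $H$, and $\langle\cdot,\cdot\rangle_n:=b+\rho^{-1}\langle\cdot,\cdot\rangle_{n+1}$ has the required properties.

\emph{The operators.} By \eqref{zn}, $z^n=Y^n+k^n$ with $\langle k^n,Y^n\rangle_n=0$ and $\|k^n\|_n^2\le(\lambda^2-1)\|Y^n\|_n^2$. The operator
\[K_nw:=\frac{\langle w,Y^n\rangle_n\,k^n-\langle w,k^n\rangle_n\,Y^n}{\|Y^n\|_n^2}\]
is antisymmetric with respect to $\langle\cdot,\cdot\rangle_n$, has norm at most $(\lambda^2-1)^{1/2}$, and maps $Y^n$ to $k^n$. Define $A_n$ by $(A_nw,w'):=\langle w+K_nw,w'\rangle_n$. Then \eqref{H1} holds, and $A_nY^n=F^n$ by \eqref{riesz}.
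\end{proof}

In particular, by Theorems \ref{Th:main} and \ref{Th:suff}, no multiplier of any degree improves on those of Proposition \ref{Pr:mult}. For other methods, Theorem \ref{Th:equiv} reduces the determination of the stability threshold to a convex problem for a single scalar function.

\end{document}
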